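\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\ZZ{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof of a linear bound on zero-sum Ramsey numbers of $d$-degenerate graphs in $\mathbb{Z}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a prime $p$ and a graph $G$ with $n$ vertices and $m$ edges, the zero-sum Ramsey number $R(G,\ZZ_p)$ is the least $\ell$ such that, however the edges of $K_\ell$ are colored with elements of $\ZZ_p$, the colors on some copy of $G$ add up to zero.

Shapiro showed that $R(G,\ZZ_p)\leq n+(3+3d)p$ whenever $G$ is $d$-degenerate, $p$ divides $m$, $m\geq 2pd(d+1)^2$ and $2d<p$. We give a short proof of this theorem that relies only on the Cauchy-Davenport theorem. Under the same hypotheses it yields the bound $n+(4+2d)p$, which is equal to Shapiro's for $d=1$ and smaller for $d\geq 2$.
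\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{ramsey} guarantees a monochromatic copy of any given graph in every sufficiently large complete graph whose edges are colored with a fixed number of colors. When the colors are elements of a group, one may ask instead for a copy whose colors cancel. The model for such statements is the Erd\H{o}s-Ginzburg-Ziv theorem \cite{EGZ}, by which every sequence of $2k-1$ elements of $\ZZ_k$ has $k$ terms with sum zero. Bialostocki and Dierker \cite{BD} carried the question over to graphs.

\begin{defn}
Let $G$ be a graph and $\Gamma$ a finite abelian group. A copy of $G$ in a complete graph with edges colored by $\Gamma$ is \emph{zero-sum} if the colors of its edges add up to $0$. The \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is the least $\ell$ for which every coloring $c:E(K_\ell)\to\Gamma$ has a zero-sum copy of $G$.
\end{defn}

Throughout, $G$ has $n$ vertices and $m$ edges. Constant colorings show that $R(G,\ZZ_p)$ can be finite only if $p$ divides $m$. In that case every monochromatic copy of $G$ is zero-sum, so finiteness follows from Ramsey's theorem. Exact values are known for all graphs over $\ZZ_2$ \cite{Caro94}, for forests over $\ZZ_3$ \cite{ADP}, and for some special families such as long cycles \cite{CH,WW}. The older literature is surveyed in \cite{Carosurvey}. We are concerned with the following sparse graphs, whose classical Ramsey numbers are linear in $n$ by a theorem of Lee \cite{Lee}.

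\begin{defn}
A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ neighbors earlier in the list. We call such a list a \emph{degeneracy order}.
\end{defn}

Katz, Lian, Malekshahian and Shapiro \cite{KLMS} proved that $R(G,\Gamma)=O(n)$ when $G$ has bounded maximum degree and $|\Gamma|$ divides $m$. For primes $p$ dividing $m$ there are much sharper bounds. Colucci and D'Emidio \cite{CD} obtained $R(G,\ZZ_p)\leq n+9p-12$ for forests without isolated vertices on at least $3p^2-12p+11$ vertices. Shapiro \cite{Shapiro} then proved $R(G,\ZZ_p)\leq n+(3+3d)p$ for $d$-degenerate graphs with $m\geq 2pd(d+1)^2$ and $2d<p$. More recently, Heath and Simmons \cite{HS} obtained $R(G,\ZZ_p)\leq n+6p-9$ for graphs without isolated vertices in which some $p-1$ vertices have pairwise disjoint closed neighborhoods. Their hypothesis excludes degenerate graphs such as $K_{d,n-d}$, and overlapping neighborhoods are the main difficulty in Shapiro's theorem. We give a short proof of that theorem, with a slightly better constant.

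\begin{theorem}\label{mainT}
Let $d\geq 1$ and let $G$ be a $d$-degenerate graph with $n$ vertices and $m$ edges. If $p$ is a prime divisor of $m$ with $2d<p\leq m/(2d(d+1)^2)$, then
$$R(G,\ZZ_p)\leq n+(4+2d)p\leq n+(3+3d)p.$$
\end{theorem}

As in \cite{CD,KLMS,Shapiro,HS}, we offer two positions to each of many vertices of $G$ and apply the Cauchy-Davenport theorem. From \cite{Shapiro} we also take the choice of these vertices, the idea of grouping them by their last neighbor and settling for half of each group, and the final greedy embedding. Our gadgets are built from four-cycles with nonzero alternating sum. Heath and Simmons \cite{HS} use such cycles one at a time, and show that a coloring without them is essentially a sum of vertex weights. Colorings of that form also appear in \cite{KLMS}.

The simplification comes from finding all the gadgets \emph{before} any vertex of $G$ is embedded. In \cite{Shapiro} the search and the embedding are interleaved. A failed search then gives information about a family of auxiliary vertex colorings that depend on the partial embedding, the unused vertices have to be counted by a case analysis, and a second embedding process has to be run twice. Here a failed search gives a single property of the edge-coloring, on a set whose size is immediate. One first-moment estimate and one averaging step then finish the proof.

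\section{Theorem \ref{mainT}}

This section reduces Theorem \ref{mainT} to two embedding lemmas, which are proved in Section \ref{sec:lemmas}. The only result we use without proof is the following.

\begin{theorem}[Cauchy-Davenport \cite{Davenport}]\label{CDthm}
For a prime $p$ and non-empty sets $A_1,\dots,A_k\subset\ZZ_p$,
$$|A_1+\dots+A_k|\geq\min\Big\{p,\ 1+\sum_{i=1}^k(|A_i|-1)\Big\}.$$
\end{theorem}

\subsection{Terminology}

Fix $G$, $d$ and $p$ as in Theorem \ref{mainT}. We write $N(v)$ and $d_G(v)$ for the neighborhood and degree of $v$ in $G$, and $[k]$ for $\{1,\dots,k\}$. Since $m\leq dn$, we have
\begin{equation}\label{eq:n}
n\geq 2(d+1)^2p\geq 8dp.
\end{equation}
Fix also a set $R$ of $n+(4+2d)p$ vertices and a coloring $c$ of the edges of the complete graph on $R$ by $\ZZ_p$. For convenience put $c(xx)\coloneqq 0$. For $x,y,w\in R$ define
$$\delta_{xy}(w)\coloneqq c(xw)-c(yw).$$
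Because $c$ is symmetric, all $a,b,x,y\in R$ satisfy
\begin{equation}\label{eq:sym}
\delta_{ab}(x)-\delta_{ab}(y)=\delta_{xy}(a)-\delta_{xy}(b).
\end{equation}
We call $W\subset R$ \emph{$t$-flat} if, for all $x,y\in W$, the function $\delta_{xy}$ is constant on all but at most $t$ vertices of $W$. The constant and the exceptional vertices may depend on $x$ and $y$.

\subsection{Proof overview and key lemmas}

Let $I\subset V(G)$ be independent. Suppose that we have pairwise disjoint pairs $\{x_v,y_v\}\subset R$, one for each $v\in I$, and an injection $f:V(G)\setminus I\to R$ whose image avoids these pairs. We say that $v\in I$ is a \emph{switch} if
$$\sigma(v)\coloneqq\sum_{u\in N(v)}\delta_{x_vy_v}(f(u))\neq 0.$$

\begin{lemma}\label{lem:switch}
If there are at least $p-1$ switches, then $R$ contains a zero-sum copy of $G$.
\end{lemma}

\begin{proof}
Extend $f$ by sending each $v\in I$ to $y_v$, and let $g$ be the sum of the colors on the resulting copy of $G$. As $I$ is independent, moving each $v$ in a set $S\subset I$ from $y_v$ to $x_v$ gives a copy with sum $g+\sum_{v\in S}\sigma(v)$. By Theorem \ref{CDthm} applied to the sets $\{0,\sigma(v)\}$, this expression takes every value in $\ZZ_p$.
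\end{proof}

Our candidates for switches are the ones used in \cite{Shapiro}. We include the argument for completeness.

\begin{lemma}\label{lem:J}
There is an independent set $J\subset V(G)$ of size $2p$ with $1\leq d_G(v)\leq 2d$ for all $v\in J$.
\end{lemma}

\begin{proof}
At least $m/d$ vertices are not isolated. A vertex of degree above $2d$ has at least $d+1$ later neighbors in a degeneracy order, so there are at most $m/(d+1)$ such vertices. Hence at least $m/d-m/(d+1)\geq 2(d+1)p$ vertices have degree between $1$ and $2d$. Greedy coloring splits $V(G)$ into $d+1$ independent sets, and one of these contains at least $2p$ of them.
\end{proof}

Fix such a set $J$. We first try to create switches from four-cycles with nonzero alternating sum. If we run out of these, what remains of $R$ is flat.

\begin{lemma}\label{lem:find}
Either $R$ contains a zero-sum copy of $G$, or for some $s\in[p]$ there is a $2s$-flat set $W\subset R$ with $|W|\geq|R|-4(p-s)$.
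\end{lemma}

Any two vertices of a flat set see the same colors, up to a shift and a few exceptions. If many disjoint pairs have a nonzero shift, a random embedding creates enough switches. If not, the coloring is nearly monochromatic. This gives the second lemma.

\begin{lemma}\label{lem:flat}
If $s\in[p]$ and $W\subset R$ is a $2s$-flat set with $|W|\geq n+2dp+4s$, then $R$ contains a zero-sum copy of $G$.
\end{lemma}

\subsection{Proof of Theorem \ref{mainT}}

\begin{proof}[Proof of Theorem \ref{mainT}]
Since $|R|-4(p-s)=n+2dp+4s$, Lemmas \ref{lem:find} and \ref{lem:flat} together show that $R$ contains a zero-sum copy of $G$. The coloring $c$ was arbitrary, so $R(G,\ZZ_p)\leq n+(4+2d)p$. Finally, $4+2d\leq 3+3d$ because $d\geq1$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:find} and \ref{lem:flat}}\label{sec:lemmas}

\subsection{Pairing the values of a function}

Both proofs use the sorting trick from the usual proof of the Erd\H{o}s-Ginzburg-Ziv theorem.

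\begin{lemma}\label{lem:pair}
Let $k\geq1$ and let $\phi$ be a function on a finite set $X$ with $|X|\geq 2k$. Either there are $k$ disjoint pairs $\{x,y\}\subset X$ with $\phi(x)\neq\phi(y)$, or $\phi$ is constant on all but at most $k-1$ elements of $X$.
\end{lemma}

\begin{proof}
List $X$ as $z_1,\dots,z_\ell$ so that elements with the same value are consecutive. The pairs $\{z_i,z_{i+\ell-k}\}$ for $i\in[k]$ are disjoint. If $\phi$ is constant on one of them, then it is constant on the $\ell-k+1$ elements $z_i,\dots,z_{i+\ell-k}$.
\end{proof}

\subsection{Embedding into $R$}

\begin{proof}[Proof of Lemma \ref{lem:find}]
Order $V(G)\setminus J$ arbitrarily, and let $J_u$ be the set of vertices of $J$ whose last neighbor is $u$. These sets partition $J$, so $\sum_u\lceil|J_u|/2\rceil\geq p$. We can therefore pick vertices $u_1<\dots<u_t$ and positive integers $s_j\leq\lceil|J_{u_j}|/2\rceil$ with $s_1+\dots+s_t=p$. For each $j$ choose $I_j\subset J_{u_j}$ of size $2s_j-1$.

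A \emph{gadget} for $j$ consists of $4s_j$ distinct vertices of $R$, labeled $a_j$, $b_j$ and $x_v,y_v$ for $v\in I_j$, such that
\begin{equation}\label{eq:gadget}
\delta_{a_jb_j}(x_v)\neq\delta_{a_jb_j}(y_v)\qquad\text{for all }v\in I_j.
\end{equation}
For $j=1,\dots,t$ in turn, choose a gadget for $j$ that is disjoint from the previous ones.

Suppose that this is impossible at step $j$. Put $s\coloneqq s_j$ and let $W$ be the set of unused vertices, so that $|W|\geq|R|-4(p-s)\geq 4s$. Given distinct $a,b\in W$, apply Lemma \ref{lem:pair} to $\delta_{ab}$ on $W\setminus\{a,b\}$ with $k=2s-1$. The first outcome would be a gadget for $j$. Hence $\delta_{ab}$ is constant on $W$ apart from $a$, $b$ and at most $2s-2$ further vertices. Thus $W$ is $2s$-flat, as required.

Suppose instead that all $t$ gadgets are found. They occupy $4p$ vertices, which leaves at least $n$. Put $I\coloneqq I_1\cup\dots\cup I_t$, and let $f$ map $V(G)\setminus(I\cup\{u_1,\dots,u_t\})$ injectively to vertices outside the gadgets. We now choose $f(u_j)\in\{a_j,b_j\}$ for $j=1,\dots,t$ in turn. When we reach $u_j$, it is the only neighbor of each $v\in I_j$ that is not yet embedded, so this choice determines $\sigma(v)$. The two possible values of $\sigma(v)$ differ by $\delta_{x_vy_v}(a_j)-\delta_{x_vy_v}(b_j)$, which is nonzero by \eqref{eq:sym} and \eqref{eq:gadget}. Each of the $2s_j-1$ vertices of $I_j$ is therefore a switch under at least one of the two choices, and we take a choice that makes at least $s_j$ of them switches. In total we get at least $p$ switches, and Lemma \ref{lem:switch} gives a zero-sum copy of $G$.
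\end{proof}

\subsection{Embedding into a flat set}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
For $x,y\in W$ there are $\lambda(x,y)\in\ZZ_p$ and a set $B_{xy}$ of size at most $2s$ such that $\delta_{xy}=\lambda(x,y)$ on $W\setminus B_{xy}$. Fix $z\in W$ and put $\alpha(x)\coloneqq\lambda(x,z)$. By \eqref{eq:n} we have $|W|>6p\geq 6s$, so we can evaluate the identity $\delta_{xy}=\delta_{xz}-\delta_{yz}$ at a vertex of $W$ outside $B_{xy}\cup B_{xz}\cup B_{yz}$. This gives $\lambda(x,y)=\alpha(x)-\alpha(y)$, that is,
\begin{equation}\label{eq:shift}
c(xw)-c(yw)=\alpha(x)-\alpha(y)\qquad\text{for all }x,y\in W\text{ and }w\in W\setminus B_{xy}.
\end{equation}
Lemma \ref{lem:pair}, applied to $\alpha$ on $W$ with $k=2p$, leaves two cases.

\medskip
\noindent\emph{Case 1: there are disjoint pairs $\{x_v,y_v\}\subset W$, for $v\in J$, with $\alpha(x_v)\neq\alpha(y_v)$.}
Let $W'$ be the set of vertices of $W$ outside these pairs. Then $|W'|\geq n+(2d-4)p+4s$. This is at least $n-2p=|V(G)\setminus J|$, and by \eqref{eq:n} it is also at least $(10d-4)p+4s\geq 10ds$. Choose an injection $f:V(G)\setminus J\to W'$ uniformly at random. For $v\in J$, the probability that $f(N(v))$ meets $B_{x_vy_v}$ is at most
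$$\frac{2d\cdot 2s}{10ds}<\frac12.$$
If it does not, then \eqref{eq:shift} gives $\sigma(v)=d_G(v)\,(\alpha(x_v)-\alpha(y_v))$, which is nonzero because $1\leq d_G(v)\leq 2d<p$. The expected number of switches thus exceeds $|J|/2=p$, and Lemma \ref{lem:switch} applies to some choice of $f$.

\medskip
\noindent\emph{Case 2: $\alpha$ is constant on a set $X\subset W$ with $|X|\geq|W|-2p$.}
Fix $y\in X$. The $|X|$ sets $B_{xy}$ with $x\in X$ each have size at most $2s$, so some $w\in X$ lies in $B_{xy}$ for at most $2s$ choices of $x\in X$. Put
$$g\coloneqq c(yw)\qquad\text{and}\qquad Y\coloneqq\{x\in X:c(xw)=g\}.$$
By \eqref{eq:shift}, the set $Y$ contains every $x\in X$ with $w\notin B_{xy}$. Hence
$$|Y|\geq|X|-2s\geq n+2(d-1)p+2s\geq n+2ds.$$
If $x,x'\in Y$ and $x'\notin B_{xw}$, then \eqref{eq:shift} gives $c(xx')=c(wx')=g$. So each vertex of $Y$ lies on at most $2s$ edges inside $Y$ whose color is not $g$.

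Now embed $G$ into $Y$ one vertex at a time, following a degeneracy order and using only edges of color $g$. At each step at most $n-1$ vertices of $Y$ are occupied, and the at most $d$ embedded neighbors of the current vertex rule out at most $2ds$ others. Some vertex of $Y$ is therefore always available. The resulting copy of $G$ has sum $mg$, which is $0$ because $p$ divides $m$.
\end{proof}

\section{Conclusion}

The lower bound on $m$ and the condition $2d<p$ served only to provide \eqref{eq:n} and the set $J$, and to ensure that the degrees in $J$ are nonzero modulo $p$. The bound $n+(4+2d)p$ therefore holds for every $d$-degenerate graph with $n\geq 8dp$ and $p\mid m$ that has $2p$ independent vertices whose degrees are at most $2d$ and not divisible by $p$. Lemma \ref{lem:find} needs neither degeneracy nor an upper bound on the degrees in $J$, so it may be useful for denser graphs.

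For odd $p$, stars show that the bound cannot in general be lower than $n+p-1$ \cite{CD}. The dependence of our additive term on $d$ comes only from the greedy embedding in Case 2. It would be interesting to know whether, under the hypotheses of Theorem \ref{mainT}, one has $R(G,\ZZ_p)\leq n+Cp$ for an absolute constant $C$.

\begin{thebibliography}{99}

\bibitem{ADP}
J.~D. Alvarado, L.~Colucci and R.~Parente.
On a problem of Caro on $\ZZ_3$-Ramsey number of forests.
arXiv:2503.01032, 2025.

\bibitem{BD}
A.~Bialostocki and P.~Dierker.
Zero sum Ramsey theorems.
\emph{Congr. Numer.}, 70:119--130, 1990.

\bibitem{Caro94}
Y.~Caro.
A complete characterization of the zero-sum (mod 2) Ramsey numbers.
\emph{J. Combin. Theory Ser. A}, 68:205--211, 1994.

\bibitem{Carosurvey}
Y.~Caro.
Zero-sum problems---a survey.
\emph{Discrete Math.}, 152:93--113, 1996.

\bibitem{CH}
C.~Chi and J.~He.
On zero-sum Ramsey numbers of cycles and wheels.
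arXiv:2605.14954, 2026.

\bibitem{CD}
L.~Colucci and M.~D'Emidio.
A linear upper bound on the zero-sum Ramsey number of forests in $\ZZ_p$.
arXiv:2512.06229, 2025.

\bibitem{Davenport}
H.~Davenport.
On the addition of residue classes.
\emph{J. London Math. Soc.}, 10:30--32, 1935.

\bibitem{EGZ}
P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv.
Theorem in the additive number theory.
\emph{Bull. Res. Council Israel}, 10F:41--43, 1961.

\bibitem{HS}
E.~Heath and A.~Simmons.
A linear upper bound on the $\ZZ_p$-Ramsey number of graphs with sufficiently large $2$-packing.
arXiv:2605.21817, 2026.

\bibitem{KLMS}
J.~Katz, X.~Lian, A.~Malekshahian and A.~Shapiro.
A linear upper bound for zero-sum Ramsey numbers of bounded degree graphs.
arXiv:2512.17790, 2025.

\bibitem{Lee}
C.~Lee.
Ramsey numbers of degenerate graphs.
\emph{Ann. of Math.}, 185:791--829, 2017.

\bibitem{ramsey}
F.~P. Ramsey.
On a problem of formal logic.
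\emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{Shapiro}
A.~Shapiro.
A linear upper bound on zero-sum Ramsey numbers of $d$-degenerate graphs in $\ZZ_p$.
arXiv:2604.10864, 2026.

\bibitem{WW}
L.~Wang and G.~Wang.
Zero-sum Ramsey numbers of forests, cycles and complete bipartite graphs.
arXiv:2611.14160, 2026.

\end{thebibliography}

\end{document}
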